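# A one-step construction of martingale solutions to the degenerate stochastic Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Scarpa's existence theorem for the stochastic Cahn–Hilliard equation with degenerate mobility and singular potential, under the original hypotheses and in every dimension. We modify the spectral Galerkin method so that the energy identity and the entropy identity both hold exactly in finite dimensions. The theorem then follows from one application of the finite-dimensional Itô formula and one passage to the limit.

## 1. Introduction

### The theorem

Let $\mathcal O\subset\mathbb R^d$, $d\ge2$, be a smooth bounded domain, let $T>0$, and put $Q=(0,T)\times\mathcal O$. We consider

$$
d\varphi=\operatorname{div}(m(\varphi)\nabla\mu)\,dt+G(\varphi)\,dW,\qquad \mu=-\Delta\varphi+F'(\varphi),\qquad \varphi(0)=\varphi_0,
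$$

with $\mathbf n\cdot\nabla\varphi=\mathbf n\cdot m(\varphi)\nabla\mu=0$ on $\partial\mathcal O$. Here $W$ is a cylindrical Wiener process on a separable Hilbert space. In a fixed orthonormal basis, $W$ is a sequence $(\beta_k)$ of independent Brownian motions, and $G(\varphi)\,dW=\sum_k g_k(\varphi)\,d\beta_k$.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H=L^2(\mathcal O)$, and set

$$
V_1=H^1(\mathcal O),\qquad V_2=\{v\in H^2(\mathcal O):\mathbf n\cdot\nabla v=0\text{ on }\partial\mathcal O\},\qquad \mathcal V=V_2\cap W^{1,d}(\mathcal O).
$$

The hypotheses are those of [13].

* **(D1)** $F=F_1+F_2:(-1,1)\to[0,\infty)$, where $F_1\in C^2(-1,1)$ is convex and $F_2\in C^2([-1,1])$.
* **(D2)** $m\in W^{1,\infty}(-1,1)$, $m>0$ on $(-1,1)$, $m(\pm1)=0$, and $a:=mF''\in C([-1,1])$. The entropy density $M$ is defined by $M''=1/m$ and $M(0)=M'(0)=0$.
* **(D3)** With norms taken on $(-1,1)$,
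$$\sum_k\Big(\|g_k\|_{W^{1,\infty}}^2+\|g_k^2F''\|_{L^\infty}+\|g_k^2M''\|_{L^\infty}\Big)<\infty .$$
* **(D4)** $\varphi_0\in V_1$ is deterministic, $|\varphi_0|<1$ a.e., and $F(\varphi_0),M(\varphi_0)\in L^1(\mathcal O)$.

At $\pm1$ we give $F$ and $M$ their limiting values in $[0,\infty]$. For $u\in V_2$ and $v\in\mathcal V$ put

$$
B(u,v)=\big(\Delta u,\operatorname{div}(m(u)\nabla v)\big)+\big(a(u)\nabla u,\nabla v\big).
$$

(Section 2 extends $m$ and $a$ to all of $\mathbb R$.)

**Theorem** (Scarpa [13, Theorem 2.7]). *Assume (D1)–(D4). There exist a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, a cylindrical Wiener process $W$ on it, and a progressively measurable process $\varphi$ such that:*

1. *$\varphi\in C_w([0,T];L^2(\Omega;V_1))\cap L^2(\Omega;L^2(0,T;V_2))$, and $|\varphi|\le1$ a.e. in $\Omega\times Q$.*
2. *$F(\varphi),M(\varphi)\in L^\infty(0,T;L^1(\Omega\times\mathcal O))$.*
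3. *Almost surely, for all $t\in[0,T]$ and $v\in\mathcal V$,*
$$
(\varphi(t)-\varphi_0,v)+\int_0^tB(\varphi,v)\,ds=\Big(\int_0^tG(\varphi)\,dW,\;v\Big).\tag{1}
$$
4. *If $F_1(r)\to\infty$ or $M(r)\to\infty$ as $|r|\uparrow1$, then $|\varphi(t)|<1$ a.e. in $\Omega\times\mathcal O$, for every $t\in[0,T]$.*

### Previous work

The deterministic theorem is due to Elliott and Garcke [5]. It rests on an energy estimate, obtained by testing with $\mu$, and an entropy estimate, obtained by testing with $M'(\varphi)$. The entropy estimate and the regularization $m+\varepsilon$ go back to Bernis and Friedman [2]. Scarpa [13] found the condition (D3), which controls the Itô corrections in both estimates.

The proof in [13] is the only proof of the theorem that I know. It takes three successive limits: Galerkin, Yosida, and removal of a truncation. Each has its own tightness argument, change of probability space, and identification of the stochastic integral. The obstacle to merging them is that $M'(\varphi)$ is not an admissible Galerkin test function. One therefore first solves a nondegenerate SPDE and then applies an infinite-dimensional Itô formula to it. Recent deterministic work such as [3] also passes through a nondegenerate PDE.

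For thin-film equations, Grün and Rumpf [7] and Zhornitskaya and Bertozzi [14] found mesh-based schemes that retain both estimates, by using special averages of the mobility. Fischer and Grün [6] and Metzger and Grün [12] used such schemes to construct martingale solutions in dimensions one and two. We take from these papers the aim of keeping both estimates at the discrete level.

### What is new

The contribution is the proof. Its main ingredient is the scheme of Section 3, which works on any smooth domain and for any Lipschitz mobility.

The usual Galerkin method projects $\operatorname{div}(m\nabla\mu)$ onto the low modes. We instead choose the high modes of the chemical potential so that this divergence *already lies* in the span of the low modes. Every $H^1$ function is then an admissible test function, and the energy and entropy identities take one line each.

| | Proof in [13] | This proof |
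|---|---|---|
| Limits of approximate solutions | three | one |
| Auxiliary SPDE existence theorem, with $H^3$ regularity | needed | none |
| Itô formula | finite- and infinite-dimensional | finite-dimensional, once |
| Skorokhod representations | three | none |
| Compactness in time | fractional Sobolev embeddings | tightness of scalar processes |

We pass to the limit directly on the laws, as Hofmanová and Seidler [8] do for SDEs. We identify the stochastic integral by averaging its integrand in time, a classical device (compare [1]).

No result of [5] or [13] is used. In particular, the preparatory nondegenerate result [13, Theorem 2.2] is neither needed nor reproved. Besides basic Sobolev theory and Itô calculus, we use the Lax–Milgram lemma, Kolmogorov's tightness criterion, the Prokhorov and portmanteau theorems, and two standard facts.

* **Chain rule** [10]. If $h:\mathbb R\to\mathbb R$ is Lipschitz and $u\in V_1$, then $h(u)\in V_1$ and $\nabla h(u)=h'(u)\nabla u$ a.e., for any Borel representative of $h'$.
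* **Finite-dimensional SDEs.** Suppose the drift and the Hilbert–Schmidt-valued diffusion coefficient are locally Lipschitz and of linear growth. Then each deterministic initial value gives a global solution, with $\mathbb E\sup_{t\le T}|u(t)|^2<\infty$.

## 2. Preliminaries

Throughout, $\varepsilon\in(0,1)$, and $C$ denotes constants that depend only on the data.

Let $(e_j)\subset C^\infty(\overline{\mathcal O})$ be an orthonormal basis of $H$ of Neumann eigenfunctions, with $-\Delta e_j=\lambda_je_j$ and $\lambda_j\uparrow\infty$. For $i=1,2$, the quantity
$$\|u\|_i^2=\sum_j(1+\lambda_j)^i(u,e_j)^2$$
is finite exactly on $V_i$, and $\|\cdot\|_i$ is equivalent there to the $H^i$ norm.

### The coefficients

By (D3), $g_k(\pm1)=0$. Extend $m$ and $g_k$ by zero outside $[-1,1]$, and extend $a$ by its endpoint values. Since $F''$ is bounded below, $a(\pm1)\ge0$. Hence there are $\kappa\ge1$ and $(\gamma_k)\in\ell^2$ such that, on all of $\mathbb R$,

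$$
|a|\le\kappa,\qquad a\ge-\kappa m,\qquad g_k^2\le\gamma_k^2\,m,\qquad \operatorname{Lip}(g_k)\le\gamma_k .\tag{2}
$$

Put $m_\varepsilon=m+\varepsilon$. Define $M_\varepsilon,F_\varepsilon\in C^2(\mathbb R)$, vanishing at $0$ together with their first derivatives, by
$$M_\varepsilon''=1/m_\varepsilon,\qquad F_\varepsilon''=a/m_\varepsilon .$$
We do not regularize $a$ or $g_k$. Note that $F_\varepsilon''\ge-\kappa$, $|F_\varepsilon''|\le\kappa M_\varepsilon''$ and $M_\varepsilon(r)\ge r^2/C$. By monotone convergence, as $\varepsilon\downarrow0$,

$$
M_\varepsilon(r)=\int_0^r\frac{r-s}{m(s)+\varepsilon}\,ds\ \uparrow\ \begin{cases}M(r),&|r|\le1,\\ +\infty,&|r|>1.\end{cases}\tag{3}
$$

### Continuity of the weak form

Let $q=\max(d,3)$. The Sobolev embeddings give $\mathcal V\hookrightarrow W^{1,q}$ and $V_1\hookrightarrow L^{2q/(q-2)}$. So Hölder's inequality gives, for $u\in V_2$, $v\in\mathcal V$ and vector fields $\xi\in L^q$,

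$$
\|\nabla m(u)\cdot\xi\|\le C\|u\|_2\|\xi\|_{L^q},\qquad \|\operatorname{div}(m(u)\nabla v)\|\le C(1+\|u\|_2)\|v\|_{\mathcal V}.\tag{4}
$$

**Lemma 1.** *Let $(u_n)$ be bounded in $L^2(0,T;V_2)$ and converge to $u$ in $L^2(0,T;V_1)$. Then $\int_0^tB(u_n,v)\,ds\to\int_0^tB(u,v)\,ds$ for all $t\le T$ and $v\in\mathcal V$.*

*Proof.* We first show that $\nabla m(u_n)\to\nabla m(u)$ in $L^2(Q)$, although $m'$ need not be continuous. This is a case of a theorem of Marcus and Mizel [11], and here is a direct argument.

For every Lipschitz $h$, the functions $h(u_n)$ converge to $h(u)$ in $L^2(Q)$ and their gradients are bounded in $L^2(Q)$. Thus $\nabla h(u_n)\rightharpoonup\nabla h(u)$. Apply this to $m$ and to $h(r)=\int_0^r m'(s)^2ds$. Then
$$
\int_Q|\nabla m(u_n)|^2=\int_Q\nabla h(u_n)\cdot\nabla u_n\longrightarrow\int_Q\nabla h(u)\cdot\nabla u=\int_Q|\nabla m(u)|^2 .
$$
Weak convergence and convergence of norms give strong convergence.

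Consequently $\nabla m(u_n)\cdot\xi\to\nabla m(u)\cdot\xi$ in $L^2(Q)$ for bounded $\xi$. By (4) and density, this holds for all $\xi\in L^q(\mathcal O)$, in particular for $\xi=\nabla v$. By dominated convergence, $m(u_n)\Delta v\to m(u)\Delta v$ and $a(u_n)\nabla v\to a(u)\nabla v$ in $L^2(Q)$. Since $\Delta u_n\rightharpoonup\Delta u$ and $\nabla u_n\to\nabla u$ in $L^2(Q)$, the lemma follows. ∎

## 3. The scheme

Let $P$ be the orthogonal projection of $H$ onto $H_\varepsilon=\operatorname{span}\{e_j:\lambda_j\le\varepsilon^{-4}\}$. For $f\in V_1$,

$$
\|\nabla Pf\|\le\|\nabla f\|,\qquad \|f-Pf\|\le\varepsilon^2\|\nabla f\|.\tag{5}
$$

The space of high modes $Z=\{\zeta\in V_1:P\zeta=0\}$ is therefore a Hilbert space under the norm $\|\nabla\zeta\|$.

For $u\in H_\varepsilon$, put $\mu=\mu(u)=-\Delta u+F_\varepsilon'(u)\in V_1$. By the Lax–Milgram lemma on $Z$, there is a unique $p=p(u)\in V_1$ with

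$$
Pp=P\mu,\qquad (m_\varepsilon(u)\nabla p,\nabla\zeta)=0\quad\text{for all }\zeta\in Z.\tag{6}
$$

Equivalently, $p$ minimizes $\int m_\varepsilon(u)|\nabla p|^2$ among functions with the same low modes as $\mu$. By (6), the number $(m_\varepsilon(u)\nabla p,\nabla v)$ depends on $v$ only through $Pv$. So there is a unique $b(u)\in H_\varepsilon$ with

$$
(b(u),v)=-(m_\varepsilon(u)\nabla p,\nabla v)\qquad\text{for all }v\in V_1 .\tag{7}
$$

This is our drift. Formally, it is the negative gradient of the regularized energy restricted to $H_\varepsilon$, for the transport metric with mobility $m_\varepsilon$ (see [9] for this metric and [4] for Galerkin restrictions of gradient systems). We do not use this interpretation.

Put
$$D(u)=\int_{\mathcal O}m_\varepsilon(u)|\nabla p|^2+\|\Delta u\|^2 .$$

**Lemma 2.** *The map $b:H_\varepsilon\to H_\varepsilon$ is locally Lipschitz and of linear growth. For $u\in H_\varepsilon$ and $v\in\mathcal V$,*

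$$
(b(u),\mu)=-\int_{\mathcal O}m_\varepsilon(u)|\nabla p|^2,\tag{8}
$$
$$
(b(u),M_\varepsilon'(u))=-\|\Delta u\|^2-\int_{\mathcal O}F_\varepsilon''(u)|\nabla u|^2,\tag{9}
$$
$$
|(b(u),v)+B(u,v)|\le C\varepsilon\,\|v\|_{\mathcal V}\big(1+\|u\|_2^2+D(u)\big).\tag{10}
$$

*Proof.* **Energy and entropy.** The function $z=p-\mu$ is orthogonal to $H_\varepsilon$, which contains both $b(u)$ and $\Delta u$. Thus $(b(u),\mu)=(b(u),p)$, and (7) gives (8). Taking $v=M_\varepsilon'(u)$ in (7) gives
$$
(b(u),M_\varepsilon'(u))=-(\nabla p,\nabla u)=(p,\Delta u)=(\mu,\Delta u),
$$
which is (9) after an integration by parts.

**Consistency.** Since $z=(I-P)(p-F_\varepsilon'(u))$ and $m_\varepsilon\ge\varepsilon$, inequality (5) gives
$$
\|z\|\le\varepsilon^2\big(\|\nabla p\|+\kappa\varepsilon^{-1}\|\nabla u\|\big)\le\varepsilon\big(D(u)^{1/2}+\kappa\|\nabla u\|\big).
$$
Insert $m_\varepsilon(u)\nabla p=m_\varepsilon(u)\nabla(z-\Delta u)+a(u)\nabla u$ into (7) and integrate by parts, using $\mathbf n\cdot\nabla v=0$. The result is
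$$
(b(u),v)+B(u,v)=\big(z,\operatorname{div}(m_\varepsilon(u)\nabla v)\big)-\varepsilon(\Delta u,\Delta v).
$$
Now (4) gives (10).

**Regularity.** Let $\tilde u\in H_\varepsilon$ and $\tilde p=p(\tilde u)$. Write $p-\tilde p=h+\zeta$, where $h=P\mu(u)-P\mu(\tilde u)$ and $\zeta\in Z$. Testing both equations (6) with $\zeta$ and subtracting gives
$$
\varepsilon\|\nabla\zeta\|\le C\|\nabla h\|+\|m(u)-m(\tilde u)\|_{L^\infty}\|\nabla\tilde p\|.
$$
The functions $m$ and $F_\varepsilon'$ are Lipschitz, and all norms on $H_\varepsilon$ are equivalent. Hence
$$\|\nabla(p-\tilde p)\|\le C_\varepsilon(1+\|\nabla\tilde p\|)\|u-\tilde u\|.$$
Since $p(0)=0$, the choice $\tilde u=0$ shows that $u\mapsto\nabla p(u)\in L^2$ has linear growth. The same inequality then shows that it is locally Lipschitz. By (7), $b$ inherits both properties. ∎

Let $w=(w_k)$ be independent Brownian motions on some probability space. By (2), the map $u\mapsto(Pg_k(u))_k$ is bounded and Lipschitz into $\ell^2(H_\varepsilon)$. So the SDE

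$$
du^\varepsilon=b(u^\varepsilon)\,dt+\sum_kPg_k(u^\varepsilon)\,dw_k,\qquad u^\varepsilon(0)=P\varphi_0,\tag{11}
$$

has a global solution in $H_\varepsilon$ with finite second moments.

## 4. The a priori estimate

**Lemma 3.** *Uniformly in $\varepsilon$,*

$$
\sup_{t\le T}\mathbb E\Big[\|u^\varepsilon(t)\|_1^2+\int_{\mathcal O}M_\varepsilon(u^\varepsilon(t))\Big]+\mathbb E\int_0^T\big(\|u^\varepsilon\|_2^2+D(u^\varepsilon)\big)\,ds\le C.\tag{12}
$$

*Proof.* Put $\Theta=F_\varepsilon+2\kappa M_\varepsilon$. Then $M_\varepsilon''\le\Theta''\le3\kappa M_\varepsilon''$, and so $M_\varepsilon\le\Theta\le3\kappa M_\varepsilon$. The function
$$
L(u)=\tfrac12\|\nabla u\|^2+\int_{\mathcal O}\Theta(u)
$$
is $C^2$ on $H_\varepsilon$ with bounded Hessian, and $\|u\|_1^2+\int M_\varepsilon(u)\le CL(u)$. We bound the terms in Itô's formula for $L(u^\varepsilon)$.

*Drift.* By (8), (9) and $F_\varepsilon''\ge-\kappa$,
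$$
L'(u)\,b(u)=\big(b(u),\mu+2\kappa M_\varepsilon'(u)\big)\le-D(u)+2\kappa^2\|\nabla u\|^2 .
$$

*Itô correction.* By (2) and (5), $\|\nabla Pg_k(u)\|\le\gamma_k\|\nabla u\|$ and
$$
\int_{\mathcal O}\frac{|Pg_k(u)|^2}{m_\varepsilon(u)}\le2\int_{\mathcal O}\frac{g_k(u)^2}{m_\varepsilon(u)}+\frac2\varepsilon\|(I-P)g_k(u)\|^2\le2\gamma_k^2\big(|\mathcal O|+\|\nabla u\|^2\big).
$$
Therefore
$$
\frac12\sum_k\Big(\|\nabla Pg_k(u)\|^2+\int_{\mathcal O}\Theta''(u)|Pg_k(u)|^2\Big)\le C(1+\|\nabla u\|^2).
$$

*Initial value.* By convexity, (3), (5) and $|M_\varepsilon'(r)|\le|r|/\varepsilon$,
$$
\int_{\mathcal O}M_\varepsilon(P\varphi_0)\le\int_{\mathcal O}M_\varepsilon(\varphi_0)+\big(M_\varepsilon'(P\varphi_0),P\varphi_0-\varphi_0\big)\le\int_{\mathcal O}M(\varphi_0)+\varepsilon\|\varphi_0\|_1^2 .
$$
Thus $L(P\varphi_0)\le C$.

The stochastic integral in Itô's formula is a martingale, because $L'$ has linear growth and the diffusion coefficient is bounded. Taking expectations,
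$$
\mathbb EL(u^\varepsilon(t))+\mathbb E\int_0^tD(u^\varepsilon)\,ds\le C+C\int_0^t\mathbb EL(u^\varepsilon)\,ds .
$$
Gronwall's lemma and $\|u\|_2\le\|u\|+\|\Delta u\|$ give (12). ∎

## 5. Proof of the theorem

### Step 1. The limit law

Fix $j$ and pair (11) with $e_j$. The initial value is bounded. By (7), $|(b(u),e_j)|^2\le C\lambda_jD(u)$. So, by (12), the drift part is bounded in mean square in $H^1(0,T)$, which embeds compactly in $C[0,T]$. By (2) and the Burkholder–Davis–Gundy inequality, the increment of the martingale part over $[s,t]$ has fourth moment at most $C|t-s|^2$, so Kolmogorov's criterion applies to it. Hence the laws of $(u^\varepsilon,e_j)$ are tight on $C[0,T]$.

Consider the Polish space
$$\Omega=C[0,T]^{\mathbb N}\times C[0,T]^{\mathbb N},$$
with coordinates $(y,\beta)$. Let $\mathbb P_\varepsilon$ be the law of $\big(((u^\varepsilon,e_j))_j,\,w\big)$. Tightness on a countable product follows from tightness of each coordinate. By Prokhorov's theorem, $\mathbb P_\varepsilon$ converges weakly to some $\mathbb P$ along a sequence $\varepsilon\to0$, which we now fix. From here on, $\mathbb E_\varepsilon$ and $\mathbb E$ denote expectations under $\mathbb P_\varepsilon$ and $\mathbb P$.

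Under each $\mathbb P_\varepsilon$, the $\beta_k$ are independent Brownian motions, and the increments of $\beta$ after time $s$ are independent of $(y,\beta)|_{[0,s]}$. Both properties pass to weak limits. So, under $\mathbb P$, the sequence $\beta$ defines a cylindrical Wiener process $W$ for the canonical filtration. By path continuity it does so also for the usual augmentation $(\mathcal F_t)$.

Define $\varphi(s)=\sum_jy_j(s)e_j$ when this series converges in $H$, and $\varphi(s)=0$ otherwise. This process is progressively measurable. Under $\mathbb P_\varepsilon$, the pair $(\varphi,\beta)$ has the law of $(u^\varepsilon,w)$.

### Step 2. Passing to the limit in expectations

Fix $t\in[0,T]$ throughout Steps 2–4. The function
$$
\Lambda=\sum_j(1+\lambda_j)y_j(t)^2+\sum_j(1+\lambda_j)^2\int_0^Ty_j(s)^2\,ds
$$
is lower semicontinuous on $\Omega$, and $\mathbb E_\varepsilon\Lambda\le C$ by (12). The portmanteau theorem gives $\mathbb E\Lambda\le C$, and so

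$$
\mathbb E\|\varphi(t)\|_1^2+\mathbb E\int_0^T\|\varphi\|_2^2\,ds\le C,\tag{13}
$$

with $C$ independent of $t$.

The sets $K_R=\{\Lambda\le R\}$ are closed, and $\mathbb P_\varepsilon(K_R)\ge1-C/R$. Call a function on $\{\Lambda<\infty\}$ *tame* if its restriction to each $K_R$ is continuous.

The maps $\omega\mapsto\varphi(t)\in H$ and $\omega\mapsto\varphi\in L^2(0,T;V_1)$ are tame. Indeed, on $K_R$ the modes $j>J$ contribute at most $R/(1+\lambda_J)$ to either squared norm, so both maps are uniform limits of continuous maps. By Lemma 1, $\int_0^tB(\varphi,v)\,ds$ is tame for every $v\in\mathcal V$.

**Lemma 4.** *If $\Phi\ge0$ is tame, then $\mathbb E\Phi\le\liminf\mathbb E_\varepsilon\Phi$. If $\Phi$ is also bounded, then $\mathbb E_\varepsilon\Phi\to\mathbb E\Phi$.*

*Proof.* For $r\ge0$, the set $K_R\cap\{\Phi\le r\}$ is closed. By the portmanteau theorem,
$$\mathbb P(\Phi>r)\le\liminf\mathbb P_\varepsilon(\Phi>r)+C/R.$$
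Let $R\to\infty$, integrate in $r$, and apply Fatou's lemma. If $\Phi$ is bounded, apply the result also to $\sup\Phi-\Phi$. ∎

### Step 3. Confinement to $[-1,1]$

For $\delta\in(0,1)$, the function $M_\delta'$ has linear growth. So $u\mapsto\int M_\delta(u)$ is continuous on $H$, and $\int M_\delta(\varphi(t))$ is tame. Since $M_\delta\le M_\varepsilon$ for $\varepsilon\le\delta$, Lemma 4 and (12) give $\mathbb E\int M_\delta(\varphi(t))\le C$. Let $\delta\downarrow0$ and use (3):

$$
|\varphi(t)|\le1\ \text{ a.e. in }\Omega\times\mathcal O,\qquad \mathbb E\int_{\mathcal O}M(\varphi(t))\le C .\tag{14}
$$

From $|F''|\le\kappa M''$ we get $0\le F\le F(0)+|F'(0)|+\kappa M$ on $[-1,1]$. As $t$ is arbitrary, (14) proves assertion 2. Under either hypothesis of assertion 4 we have $M(\pm1)=\infty$, so (14) proves assertion 4 as well.

### Step 4. The equation

Let $t>0$ and $v\in\mathcal V$. Put
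$$
X=(\varphi(t)-\varphi_0,v)+\int_0^tB(\varphi,v)\,ds,\qquad f_k(s)=(g_k(\varphi(s)),v).
$$
By Step 2, $X$ is tame. By (2), $f=(f_k)$ is a bounded tame map into $Y=L^2(0,t;\ell^2)$.

Let $I=\sum_k\int_0^tf_k\,d\beta_k$, the Itô integral being taken under whichever measure is in use. We must show that $X=I$ holds $\mathbb P$-a.s. Under $\mathbb P_\varepsilon$, equation (11) reads
$$
X-I=(\varphi_0,Pv-v)+\int_0^t\big[(b(\varphi),v)+B(\varphi,v)\big]ds+\sum_k\int_0^t(g_k(\varphi),Pv-v)\,d\beta_k .
$$
So (5), (10), (12) and the Itô isometry give

$$
\mathbb E_\varepsilon|X-I|\le C\varepsilon\|v\|_{\mathcal V}.\tag{15}
$$

We now approximate $I$ by tame functions. For $N\ge2$ let $t_i=it/N$. Define an operator $S_N$ on $Y$ by
$$
(S_Nh)_k(s)=\frac Nt\int_{t_{i-1}}^{t_i}h_k(r)\,dr\qquad\text{for }s\in(t_i,t_{i+1}],\quad 1\le i<N,\quad k\le N,
$$
and $(S_Nh)_k(s)=0$ otherwise. By Jensen's inequality, $S_N$ is a contraction. We have $S_Nh\to h$ when $h$ is continuous with finitely many nonzero components, and hence, by density, for every $h\in Y$.

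The process $S_Nf$ is an adapted step process. Its integral $I_N=\sum_k\int_0^t(S_Nf)_k\,d\beta_k$ is a finite sum of time averages of $f$ multiplied by increments of $\beta$. So $I_N$ is defined pathwise and is tame. The functions $\Psi_N=\|f-S_Nf\|_Y^2$ are tame, are uniformly bounded, and tend to $0$ pointwise.

By Lemma 4, (15) and the Itô isometry under $\mathbb P_\varepsilon$,
$$
\mathbb E|X-I_N|\le\liminf_{\varepsilon\to0}\mathbb E_\varepsilon|X-I_N|\le\lim_{\varepsilon\to0}(\mathbb E_\varepsilon\Psi_N)^{1/2}=(\mathbb E\Psi_N)^{1/2}.
$$
The Itô isometry under $\mathbb P$ then gives $\mathbb E|X-I|\le2(\mathbb E\Psi_N)^{1/2}$, which tends to $0$ as $N\to\infty$. Thus (1) holds almost surely for each fixed $t>0$ and $v\in\mathcal V$.

### Step 5. Continuity in time

The set $\mathcal B=\{u\in H:|u|\le1\text{ a.e.}\}$ is weakly compact in $H$. By Steps 2 and 3, almost surely $y(t)$ is the coefficient sequence of an element of $\mathcal B$ for every rational $t$. Each $y_j$ is continuous, so the same holds for every $t$, and $t\mapsto\varphi(t)\in\mathcal B$ is weakly continuous. On the exceptional null set we redefine $\varphi=0$.

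By (2), $\int_0^\cdot G(\varphi)\,dW$ is a continuous $H$-valued martingale. Together with (4) and (13), this shows that almost surely both sides of (1) are continuous in $t$ and in $v\in\mathcal V$. Since $\mathcal V$ is separable, Step 4 gives assertion 3.

Finally, by (13), the family $(\varphi(t))_{t\le T}$ is bounded in $L^2(\Omega;V_1)$. For $\eta\in L^2(\Omega)$, the function $t\mapsto\mathbb E[\eta\,(\varphi(t),e_j)]$ is continuous by dominated convergence. The functionals $\psi\mapsto\mathbb E[\eta\,(\psi,e_j)]$ span a dense subspace of the dual of $L^2(\Omega;V_1)$. Hence $\varphi\in C_w([0,T];L^2(\Omega;V_1))$. With (13) and (14), this gives assertion 1 and completes the proof. ∎

## References

1. A. Bensoussan, *Stochastic Navier–Stokes equations*, Acta Appl. Math. 38 (1995), 267–304.
2. F. Bernis and A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990), 179–206.
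3. M. Conti, A. Giorgini and G. Ricchi, *Global weak solutions to the Cahn–Hilliard equation with degenerate mobility and singular diffusion*, arXiv:2608.06371 (2026).
4. H. Egger, *Energy stable Galerkin approximation of Hamiltonian and gradient systems*, arXiv:1812.04253 (2018).
5. C. M. Elliott and H. Garcke, *On the Cahn–Hilliard equation with degenerate mobility*, SIAM J. Math. Anal. 27 (1996), 404–423.
6. J. Fischer and G. Grün, *Existence of positive solutions to stochastic thin-film equations*, SIAM J. Math. Anal. 50 (2018), 411–455.
7. G. Grün and M. Rumpf, *Nonnegativity preserving convergent schemes for the thin film equation*, Numer. Math. 87 (2000), 113–152.
8. M. Hofmanová and J. Seidler, *On weak solutions of stochastic differential equations*, Stoch. Anal. Appl. 30 (2012), 100–121.
9. S. Lisini, D. Matthes and G. Savaré, *Cahn–Hilliard and thin film equations with nonlinear mobility as gradient flows in weighted-Wasserstein metrics*, J. Differential Equations 253 (2012), 814–850.
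10. M. Marcus and V. J. Mizel, *Absolute continuity on tracks and mappings of Sobolev spaces*, Arch. Rational Mech. Anal. 45 (1972), 294–320.
11. M. Marcus and V. J. Mizel, *Every superposition operator mapping one Sobolev space into another is continuous*, J. Funct. Anal. 33 (1979), 217–229.
12. S. Metzger and G. Grün, *Existence of nonnegative solutions to stochastic thin-film equations in two space dimensions*, Interfaces Free Bound. 24 (2022), 307–387.
13. L. Scarpa, *The stochastic Cahn–Hilliard equation with degenerate mobility and logarithmic potential*, Nonlinearity 34 (2021), 3813–3857; arXiv:1909.12106.
14. L. Zhornitskaya and A. L. Bertozzi, *Positivity-preserving numerical schemes for lubrication-type equations*, SIAM J. Numer. Anal. 37 (2000), 523–555.
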